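\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\K}{\mathcal{K}}
\newcommand{\norm}[1]{\left\| #1\right\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The Keller--Segel system in critical spaces]
{The fully parabolic Keller--Segel system in critical Lebesgue and Lorentz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that, in every dimension $n\geq 3$, a solution of the fully parabolic Keller--Segel system is global and bounded if its density stays bounded in the scaling critical space $L^{n/2}$. No symmetry, smallness or equi-integrability is assumed. This settles the endpoint case of the known $L^p$ criterion, $p>n/2$, and is the analogue for chemotaxis of the theorem of Escauriaza, Seregin and \v{S}ver\'ak. The result holds in $\RR^n$ and in smooth bounded domains, has a local form valid up to the boundary, and extends to the Lorentz spaces $L^{n/2,q}$, $q<\infty$. The proof rests on a logarithmic local energy bound and on an $\epsilon$-regularity criterion involving the mass of one ball at one time. It also gives a double logarithmic blow-up rate for the critical norm.
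\end{abstract}

\maketitle

\section{Introduction}

We study boundedness criteria for the fully parabolic Keller--Segel system
\begin{equation}\label{KS}
\partial_t u=\Delta u-{\rm div}\,(u\nabla v),\qquad \tau\,\partial_t v=\Delta v-\gamma v+u,
\end{equation}
where $x\in\Om$, $t>0$, and $\tau>0$, $\gamma\geq 0$ are constants. Throughout, $n\geq 3$ and $\Om$ is either $\RR^n$ or a bounded domain in $\RR^n$ with smooth boundary. The boundary and initial conditions are
\begin{equation}\label{data}
\partial_\nu u=\partial_\nu v=0 \ \text{ on }\partial\Om,\qquad u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0.
\end{equation}
The system was introduced in \cite{KS}. It models cells with density $u$ that move up the gradient of a chemical $v$ which they themselves produce.

We assume that $u_0\not\equiv0$ is nonnegative, continuous, bounded and integrable on $\overline\Om$, and that $v_0\in W^{1,\infty}(\Om)$. The Neumann heat semigroup of $\Om$ is denoted by $e^{t\Delta}$.

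\begin{definition}
A classical solution of \eqref{KS}--\eqref{data} on $(0,T)$ is a pair $(u,v)$ of smooth functions on $\overline\Om\times(0,T)$ such that:

{\rm (i)} $u>0$, and the equations and boundary conditions hold pointwise;

{\rm (ii)} $\norm{u(t)}_{L^1}$, $\norm{u(t)}_{L^\infty}$ and $\norm{\nabla v(t)}_{L^\infty}$ are bounded on $(0,T')$ for each $T'<T$;

{\rm (iii)} for $0<t<T$,
\begin{align}
u(t)&=e^{t\Delta}u_0-\int_0^t e^{(t-s)\Delta}\,{\rm div}\,(u\nabla v)(s)\,ds,\label{Duh-u}\\
v(t)&=e^{\frac t\tau(\Delta-\gamma)}v_0+\int_0^{t/\tau}e^{\sigma(\Delta-\gamma)}u(t-\tau\sigma)\,d\sigma.\label{Duh-v}
\end{align}
\end{definition}

A standard fixed point argument (see, e.g., \cite{HW, BBTW}) gives a unique classical solution on a maximal interval $(0,T)$, $0<T\leq\infty$. From now on $(u,v)$ is this solution. Its mass $\norm{u(t)}_{L^1}$ is conserved, and $u$ is unbounded if $T<\infty$. In that case we call $x_*\in\overline\Om$ a \emph{blow-up point} if $u(x_j,t_j)\to\infty$ along some sequence $(x_j,t_j)\to(x_*,T)$. Finite time blow-up does occur for every $n\geq3$, as was shown by Winkler \cite{Win}.

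Apart from the lower order term $\gamma v$, the system is invariant under the scaling
$$u(x,t)\mapsto\lambda^2u(\lambda x,\lambda^2t),\qquad v(x,t)\mapsto v(\lambda x,\lambda^2t),$$
which preserves the $L^{n/2}$ norm of $u$. Above this exponent one has the following widely used criterion; see Bellomo, Bellouquid, Tao and Winkler \cite[Lemma 3.2]{BBTW}.

\begin{theorem}\label{subcritical}
Let $\Om$ be bounded and $\tau=\gamma=1$. If $u\in L^\infty(0,T;L^p(\Om))$ for some $p>n/2$, then $T=\infty$ and $u$ is bounded.
\end{theorem}

At the critical level, data that are small in $L^{n/2}\times W^{1,n}$ produce global bounded solutions (see \cite{Cao1}, and \cite{CP} for earlier work in $\RR^n$). For large solutions, the best result known to us is due to Cao \cite{Cao2}.

\begin{theorem}\label{equi}
Let $\Om$ be bounded and $\tau=\gamma=1$. If the family $\{u(\cdot,t)^{n/2}\}_{0<t<T}$ is equi-integrable, then $T=\infty$ and $u$ is bounded.
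\end{theorem}

Equi-integrability says that the critical norm is uniformly small on small sets, so it excludes concentration by assumption. To our knowledge it has remained open whether Theorem \ref{subcritical} holds for $p=n/2$, that is, whether the critical norm must become unbounded when $u$ does. Scaling alone cannot decide this. In the plane the critical norm is the conserved mass, and solutions still blow up \cite{HV}.

For the three-dimensional Navier--Stokes equations the corresponding question was answered by Escauriaza, Seregin and \v{S}ver\'ak \cite{ESS}. Phuc \cite{Phu} extended their theorem from $L^3$ to the Lorentz spaces $L^{3,q}$, $q<\infty$, and Tao \cite{Tao} made it quantitative. For the semilinear heat equation we refer to Mizoguchi and Souplet \cite{MS} and to Miura and Takahashi \cite{MT}. For the parabolic-elliptic model ($\tau=0$), the blow-up profiles of radially decreasing solutions are described in \cite{SW, CS}.

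Our purpose is to answer the question for \eqref{KS}, in the whole scale of nonendpoint Lorentz spaces. If $g^*$ is the decreasing rearrangement of a function $g$ on a set $\omega\subset\RR^n$, we put
$$\norm{g}_{L^{p,q}(\omega)}=\Big(\int_0^\infty\big(s^{1/p}g^*(s)\big)^q\,\frac{ds}{s}\Big)^{1/q},\qquad
\norm{g}_{L^{p,\infty}(\omega)}=\sup_{s>0}s^{1/p}g^*(s).$$
Then $L^{p,p}=L^p$, and the spaces increase with $q$; see \cite{BS}. Our first result is local, and it includes boundary points.

\begin{theorem}\label{local}
Let $T<\infty$, $x_*\in\overline\Om$, $\delta>0$ and $1\leq q<\infty$. If
$$u\in L^\infty\big(0,T;L^{n/2,q}(\Om\cap B_\delta(x_*))\big),$$
then $x_*$ is not a blow-up point.
\end{theorem}

This follows from a description of the singularities that are compatible with the endpoint $q=\infty$.

\begin{theorem}\label{endpoint}
There is a constant $C=C(n,\Om,\tau,\gamma)$ with the following property. Let $T<\infty$, let $x_*$ be a blow-up point, and suppose that
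\begin{equation}\label{weakbound}
\sup_{0<t<T}\norm{u(t)}_{L^{n/2,\infty}(\Om\cap B_\delta(x_*))}\leq M
\end{equation}
for some $\delta\in(0,\infty]$ and $M\geq1$. Then there is $R_*>0$ such that
\begin{equation}\label{trace}
\int_{\Om\cap B_R(x_*)}u(x,t)\,dx\geq e^{-CM}R^{n-2}\quad\text{whenever}\quad e^{CM}\sqrt{T-t}\leq R\leq R_*.
\end{equation}
Consequently, for $1\leq q<\infty$,
\begin{equation}\label{lograte}
\liminf_{t\uparrow T}\frac{\norm{u(t)}_{L^{n/2,q}(\Om\cap B_\delta(x_*))}}{|\log(T-t)|^{1/q}}>0.
\end{equation}
If \eqref{weakbound} holds with $\delta=\infty$, then there are at most $e^{CM}$ blow-up points.
\end{theorem}

For comparison, when $\tau=\gamma=0$ and $3\leq n\leq9$, radially decreasing blow-up solutions of finite mass are comparable to $(T-t+|x|^2)^{-1}$ near the singularity \cite{SW, CS}. Such a function is bounded in $L^{n/2,\infty}$, and its $L^{n/2,q}$ norm grows exactly like $|\log(T-t)|^{1/q}$. Thus the restriction $q<\infty$ and the rate in \eqref{lograte} are the natural ones.

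Our global result is an a priori estimate. It contains Theorems \ref{subcritical} and \ref{equi}, and it also excludes blow-up in infinite time.

\begin{theorem}\label{global}
Let $1\leq q<\infty$ and $M_q(t)=1+\sup_{0<s\leq t}\norm{u(s)}_{L^{n/2,q}(\Om)}$. There is a constant $K$, depending only on $n,\Om,\tau,\gamma,q$ and the initial data, such that
\begin{equation}\label{expexp}
\norm{u(t)}_{L^\infty(\Om)}\leq\exp\exp\big(KM_q(t)\big),\qquad 0<t<T.
\end{equation}
In particular, if $u\in L^\infty(0,T;L^{n/2,q}(\Om))$, then $T=\infty$ and $u$ is bounded in $\Om\times(0,\infty)$. If $T<\infty$, then
\begin{equation}\label{loglog}
\limsup_{t\uparrow T}\frac{\norm{u(t)}_{L^{n/2,q}(\Om)}}{\log|\log(T-t)|}>0.
\end{equation}
\end{theorem}

The case $q=n/2$ answers the question above. We do not claim that the rate in \eqref{loglog} is optimal, and we obtain a full limit only under \eqref{weakbound}.

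The proof is built on the main idea of \cite{Phu}. There the cubic term in the local energy inequality is not controlled by the Lorentz norm. Phuc pairs it with the dissipation, at the cost of a negative Sobolev norm that the weak critical norm does control, and he derives from this an $\epsilon$-regularity criterion at one scale. For \eqref{KS} a further difficulty appears: the only conserved positive quantity is the mass, which has no dissipation. A ball with very little mass might contain a tiny, long-lived cluster of cells with large critical norm, and we must rule this out.

To do so we use a convex function of $u$ that grows linearly, so that it measures mass, and whose dissipation is $|\nabla\log u|^2$. The idea of estimating a logarithm goes back to Moser \cite{Mos}. Pairing the drift with this dissipation costs $\norm{\nabla v}_{L^2}^2$, which is a parabolic $H^{-1}$ norm of the density. For a cluster of mass $\epsilon$ the cost is $O(\epsilon)$, whereas the dissipation is at least of order $\epsilon\log^2\epsilon$. Hence small clusters lose their mass (Lemma \ref{logenergy}). This step requires $n\geq3$. The backward uniqueness theorem used in \cite{ESS, Phu} is replaced by a bound on the flux of mass (Lemma \ref{flux}). The final counting of scales follows Tao \cite{Tao} and Barker and Prange \cite{BP}. Navier--Stokes counterparts of the conclusions of Theorem \ref{endpoint} can be found in \cite{BP, CWY}.

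\section{Preliminaries and local energy bounds}

For $z_0=(x_0,t_0)$ with $x_0\in\overline\Om$ we write
$$\Om_R(x_0)=\overline\Om\cap B_R(x_0),\qquad Q_R(z_0)=\Om_R(x_0)\times(t_0-R^2,t_0].$$
The flux of cells is $J=u\nabla v-\nabla u$, so that
$$\partial_tu+{\rm div}\,J=0\ \text{ in }\Om,\qquad J\cdot\nu=0\ \text{ on }\partial\Om.$$
Our basic scaling invariant quantity is the mass above the level $r^{-2}$:
$$A(z_0,R,r)=\sup_{t_0-R^2<t\leq t_0}r^{2-n}\int_{\Om_R(x_0)}\big(u(x,t)-r^{-2}\big)_+\,dx.$$
The letters $C,c,C_1,C_2,\dots$ denote positive constants that depend only on $n,\Om,\tau,\gamma$.

We begin with some standard facts. For every measurable set $E$,
\begin{equation}\label{weakE}
\int_E|g|\,dx\leq C\norm{g}_{L^{n/2,\infty}}|E|^{1-2/n}.
\end{equation}
The kernel $G(x,y,\sigma)$ of $e^{\sigma\Delta}$ is symmetric and satisfies
\begin{equation}\label{kernel}
\begin{aligned}
0\leq G(x,y,\sigma)&\leq C\sigma^{-n/2}&&(0<\sigma\leq1),\\
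|\nabla_xG(x,y,\sigma)|&\leq\Gamma_\sigma(x-y):=C\sigma^{-\frac{n+1}2}e^{-c|x-y|^2/\sigma}&&(\sigma>0).
\end{aligned}
\end{equation}
For bounded $\Om$ and $\sigma\leq1$ these are the classical Gaussian bounds \cite{EI}. For $\sigma\geq1$ the second bound holds because $\nabla_xG$ then decays exponentially in $\sigma$, uniformly in $x,y$. It follows that
\begin{equation}\label{divF}
\norm{e^{\sigma\Delta}{\rm div}\,F}_{L^\infty}\leq C\sigma^{-1/2}\norm{F}_{L^\infty}\qquad\text{if } F\cdot\nu=0\text{ on }\partial\Om.
\end{equation}

We fix $r_0\in(0,1]$ so small that the following three statements hold for all $x_0\in\overline\Om$ and $0<R\leq r_0$.

First, $\Om_R(x_0)$ is star-shaped with respect to a ball of radius $R/8$. Hence the Sobolev--Poincar\'e inequalities hold on it with uniform scale invariant constants.

Second, there is $\phi\in C^\infty(\overline\Om)$ with $0\leq\phi\leq1$ and
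\begin{equation}\label{cutoff}
\begin{gathered}
\phi=1\text{ on }\Om_{R/32}(x_0),\qquad\phi=0\text{ outside }\Om_{R/2}(x_0),\\
\partial_\nu\phi=0\text{ on }\partial\Om,\qquad R|\nabla\phi|+R^2|\nabla^2\phi|\leq C.
\end{gathered}
\end{equation}
Indeed, let $\eta$ be smooth and nonincreasing, with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$, and let $r=R/32$. If ${\rm dist}(x_0,\partial\Om)\geq2r$, take $\phi=\eta(|x-x_0|/r)$. Otherwise take
$$\phi(x)=\eta\Big(\frac{|\pi(x)-x_0|}{4r}\Big)\,\eta\Big(\frac{{\rm dist}(x,\partial\Om)}{4r}\Big),$$
where $\pi$ is the nearest point projection onto $\partial\Om$.

Third, every Lipschitz function $g$ that vanishes outside $\Om_{R/2}(x_0)$ satisfies
\begin{equation}\label{Hardy}
\int_\Om|W|\,g^2\,dx\leq C\norm{W}_{L^{n/2,\infty}(\Om_R(x_0))}\int_\Om|\nabla g|^2\,dx.
\end{equation}
This follows from H\"older's inequality in Lorentz spaces and the embedding $H^1(\Om)\subset L^{2n/(n-2),2}(\Om)$. The lower order term $\norm{g}_{L^2}\leq CR\norm{g}_{L^{2n/(n-2)}}$ is absorbed because $r_0$ is small.

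In view of \eqref{Duh-v}, for a function $f$ on $\Om\times\RR$ we define
$$\K f(t)=\int_0^\infty e^{-\gamma\sigma}\,\nabla e^{\sigma\Delta}f(t-\tau\sigma)\,d\sigma.$$
Part (i) of the next lemma is an estimate of the type found by Meyer \cite{Mey} and Yamazaki \cite{Yam}. Part (ii) is the $H^{-1}$ bound mentioned in the introduction.

\begin{lemma}\label{potential}
Suppose that $f\geq0$ and $\norm{f(s)}_{L^{n/2,\infty}(\Om)}\leq M$ for all $s\in\RR$. Then the following hold for every $t$.

{\rm (i)} $\norm{\K f(t)}_{L^{n,\infty}(\Om)}\leq CM$.

{\rm (ii)} If $\norm{f(s)}_{L^1(\Om)}\leq m$ for all $s$, then $\norm{\K f(t)}^2_{L^2(\Om)}\leq CMm$.

{\rm (iii)} If $f\leq\Lambda$ on $Q_\ell(x,t)$, then $|\K f(x,t)|\leq C(\Lambda\ell+M/\ell)$.
\end{lemma}

\begin{proof}
Extend $f$ by zero outside $\Om$. By \eqref{weakE}, for all $s$ and $E$,
\begin{equation}\label{conv}
\int_E\Gamma_\sigma*f(s)\,dx\leq CM\sigma^{-1/2}|E|^{1-2/n},\qquad\norm{\Gamma_\sigma*f(s)}_{L^\infty}\leq CM\sigma^{-3/2}.
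\end{equation}
We use the first bound for $\sigma<|E|^{2/n}$ and the second for $\sigma>|E|^{2/n}$. This gives $\int_E|\K f(t)|\,dx\leq CM|E|^{1-1/n}$, which is (i).

In case (ii), the right-hand sides in \eqref{conv} may be replaced by $Cm\sigma^{-1/2}$ and $Cm\sigma^{-(n+1)/2}$. The same splitting gives $\int_E|\K f(t)|\,dx\leq Cm|E|^{1/n}$. Hence
$$(\K f(t))^*(s)\leq C\min\{Ms^{-1/n},\,ms^{1/n-1}\}.$$
Since $n>2$, for any $s_0>0$ we obtain
$$\norm{\K f(t)}_{L^2}^2\leq C\big(M^2s_0^{1-2/n}+m^2s_0^{2/n-1}\big).$$
The choice $s_0^{1-2/n}=m/M$ proves (ii).

For (iii), the range $\sigma\geq\ell^2/\tau$ contributes at most $CM/\ell$ by \eqref{conv}. If $\sigma<\ell^2/\tau$, we use $f\leq\Lambda$ in $B_\ell(x)$. Outside this ball we use $\Gamma_\sigma(x-y)\leq C|x-y|^{-n-1}$ and apply \eqref{weakE} on dyadic annuli. The result is
$$\big(\Gamma_\sigma*f(t-\tau\sigma)\big)(x)\leq C\Lambda\sigma^{-1/2}+CM\ell^{-3},$$
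and it remains to integrate in $\sigma$.
\end{proof}

The next definition records, in scale invariant form, what we use of a bound in $L^{n/2,\infty}$.

\begin{definition}\label{admissible}
Let $M\geq1$. A cylinder $Q=Q_R(z_0)$ with $R\leq r_0$ and $R^2<t_0<T$ is called $M$-admissible if there is a function $f\geq0$ on $\overline\Om\times\RR$ such that
$$\sup_{s\in\RR}\norm{f(s)}_{L^{n/2,\infty}(\Om)}\leq M,\qquad f=u\text{ on }Q,\qquad|\nabla v-\K f|\leq M/R\text{ on }Q.$$
\end{definition}

Every cylinder contained in an $M$-admissible cylinder is $M$-admissible. If $Q_R(z_0)$ is $M$-admissible, then Lemma \ref{potential}(i) gives
\begin{equation}\label{critical}
\norm{u(t)}_{L^{n/2,\infty}(\Om_R(x_0))}+\norm{\nabla v(t)}_{L^{n,\infty}(\Om_R(x_0))}\leq CM
\end{equation}
for $t_0-R^2<t\leq t_0$.

Rescaling about $z_0$ by a factor $r\leq r_0$ replaces $\Om$, $\gamma$, $r_0$ by $(\Om-x_0)/r$, $\gamma r^2$, $r_0/r$. It preserves admissibility, the quantity $A$, and all the facts above with the same constants, and $\gamma r^2\leq\gamma$. We may therefore assume in the proofs that $z_0=(0,0)$ and that one of the radii equals $1$. We then omit the center from the notation.

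When $n=3$, the bound \eqref{critical} places $u\nabla v$ only in weak $L^1$. In this dimension we control the flux by the dissipation of the free energy. Localized free energies were used in the plane by Nagai, Senba and Suzuki \cite{NSS}.

\begin{lemma}\label{free}
If $n=3$ and $Q_R(z_0)$ is $M$-admissible, then
$$\int_{Q_{R/2}(z_0)}\frac{|J|^2}{u}\,dxdt\leq CM^3R.$$
\end{lemma}

\begin{proof}
We take $R=1$. Fix $\chi\in C_0^\infty(B_1)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_{1/2}$, and set
$$V=v-\frac{\int_\Om v\chi\,dx}{\int_\Om\chi\,dx},\qquad h(t)=\frac{\int_\Om(u\chi-\nabla v\cdot\nabla\chi)\,dx}{\int_\Om\chi\,dx}.$$
Then $\tau\partial_tV=\Delta V-\gamma V+u-h$. By \eqref{critical} and the Sobolev--Poincar\'e inequality, for $-1<t\leq0$,
\begin{equation}\label{Vbounds}
|h|+\norm{u}_{L^{4/3}(\Om_1)}+\norm{\nabla V}_{L^{24/11}(\Om_1)}+\norm{V}_{L^8(\Om_1)}\leq CM.
\end{equation}
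Put
$$\mu=\log u-V,\qquad\mathcal E=u\log u-u-uV+\tfrac12|\nabla V|^2+\tfrac\gamma2V^2,$$
so that $J=-u\nabla\mu$. Since $u\log^2u\leq C(1+u^{4/3})$, H\"older's inequality and \eqref{Vbounds} give
\begin{equation}\label{Ebound}
\int_{\Om_1}\big(|\mathcal E|+u\mu^2+|\nabla V|^2+h^2\big)\,dx\leq CM^3.
\end{equation}

Let $\zeta(x,t)$ be the product of $\chi(x)$ and a smooth function of $t$ that vanishes near $t=-1$ and equals $1$ for $t\geq-1/4$. We integrate by parts, using $J\cdot\nu=\partial_\nu V=0$, and find
\begin{align*}
\frac{d}{dt}\int_\Om\mathcal E\zeta^2\,dx={}&-\int_\Om\Big(\frac{|J|^2}{u}+\tau|\partial_tV|^2\Big)\zeta^2\,dx+2\int_\Om\mu\zeta\,J\cdot\nabla\zeta\,dx\\
&-\int_\Om\zeta\,\partial_tV\,(h\zeta+2\nabla V\cdot\nabla\zeta)\,dx+\int_\Om\mathcal E\,\partial_t(\zeta^2)\,dx.
\end{align*}
By Young's inequality and \eqref{Ebound},
$$\frac{d}{dt}\int_\Om\mathcal E\zeta^2\,dx+\frac12\int_\Om\frac{|J|^2}{u}\zeta^2\,dx\leq CM^3.$$
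We integrate over $(-1,0)$ and use \eqref{Ebound} once more at $t=0$.
\end{proof}

The next lemma says that little mass travels a distance much larger than $r$ in a time $r^2$.

\begin{lemma}\label{flux}
Let $Q_R(z_0)$ be $M$-admissible, and let $\psi=\phi^{2n}$ with $\phi$ as in \eqref{cutoff}. Let $I\subset(t_0-R^2/4,t_0]$ be an interval of length $r^2$. Let $H\in C^1([0,\infty))$ be convex, with $H(0)=0$ and $0\leq H'\leq1$, and put
$$S=\sup_{t\in I}\int_{\{H'(u(\cdot,t))>0\}}u\psi\,dx.$$
Then
$$\int_I\Big|\int_\Om H'(u)\,J\cdot\nabla\psi\,dx\Big|\,dt\leq CM^2\Big(\frac rR\Big)^{1/2}\big(r^{n-2}+S\big).$$
\end{lemma}

\begin{proof}
We take $r=1$. Suppose first that $n=3$. Since $|\nabla\psi|^2\leq CR^{-2}\psi$, the Cauchy--Schwarz inequality and Lemma \ref{free} bound the left-hand side by
$$CR^{-1}S^{1/2}(M^3R)^{1/2}\leq CM^2R^{-1/2}(1+S).$$

Now let $n\geq4$ and $p=\frac23(n-2)$, so that $1<p<n-2$. As $\partial_\nu\psi=0$,
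$$\int_\Om H'(u)\,J\cdot\nabla\psi\,dx=\int_\Om\big(uH'(u)\,\nabla v\cdot\nabla\psi+H(u)\Delta\psi\big)\,dx.$$
Convexity gives $0\leq H(u)\leq uH'(u)$. Moreover,
$$R|\nabla\psi|+R^2|\Delta\psi|\leq C\psi^{1-1/n}\leq C\psi^{1-1/p}.$$
With $g=|\nabla v|+1/R$, H\"older's inequality therefore yields
$$\Big|\int_\Om H'(u)\,J\cdot\nabla\psi\,dx\Big|\leq\frac CR\,S^{1-1/p}\Big(\int_{\Om_R}ug^p\,dx\Big)^{1/p}.$$
By \eqref{critical} and the Hardy--Littlewood rearrangement inequality,
$$\int_{\Om_R}ug^p\,dx\leq CM^{1+p}\int_0^{|B_R|}s^{-\frac{2+p}{n}}\,ds\leq CM^{1+p}R^{n-2-p}=CM^{1+p}R^{p/2}.$$
So the inner integral is at most $CM^2R^{-1/2}(1+S)$ for each $t\in I$.
\end{proof}

Taking $H(u)=u$, we can compare masses in both directions of time.

\begin{corollary}\label{mass}
There is $c_0\in(0,1/32]$ such that, if $Q_R(z_0)$ is $M$-admissible and $r\leq c_0M^{-4}R$, then for all $s,t\in[t_0-r^2,t_0]$,
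$$\int_{\Om_{R/32}(x_0)}u(x,t)\,dx\leq2\int_{\Om_R(x_0)}u(x,s)\,dx+CM^2\Big(\frac rR\Big)^{1/2}r^{n-2}.$$
\end{corollary}

\begin{proof}
We have $\frac{d}{dt}\int u\psi\,dx=\int J\cdot\nabla\psi\,dx$. Lemma \ref{flux} with $I=[t_0-r^2,t_0]$ thus gives
$$S\leq\int_\Om u(x,s)\psi\,dx+CM^2(r/R)^{1/2}(r^{n-2}+S).$$
If $c_0$ is small, the coefficient of $S$ on the right is at most $1/2$.
\end{proof}

We now come to the main local energy bound. Its essential feature is the factor $\log^2\epsilon$ in the denominator.

\begin{lemma}\label{logenergy}
Let $Q_R(z_0)$ be $M$-admissible, $0<r\leq R/(4M)$ and $0<\epsilon\leq1/2$. If $A(z_0,R,r)\leq\epsilon$, then
$$A\Big(z_0,\frac R{32},\frac r{32}\Big)\leq CM^2\Big[\frac{\epsilon}{\log^2\epsilon}+\Big(\frac rR\Big)^{1/2}\Big].$$
\end{lemma}

\begin{proof}
We take $r=1$, so that $R\geq4M$, and we consider times $-R^2/4<t\leq0$. Let $E=E(t)=\{x\in\Om_R:u(x,t)>2\}$. The hypothesis gives
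\begin{equation}\label{Esmall}
|E|\leq\epsilon,\qquad\int_Eu\,dx\leq2\epsilon.
\end{equation}
With $\phi$ and $\psi=\phi^{2n}$ as in Lemma \ref{flux}, set
$$w=\big(\log(u/2)\big)_+,\qquad H(u)=(u-2)_+-2w=2(e^w-1-w),$$
$$y(t)=\int_\Om H(u)\psi\,dx,\qquad D(t)=\int_\Om|\nabla(w\phi^n)|^2\,dx.$$
Then $H'(u)=(1-2/u)_+$, and $H''(u)=2u^{-2}$ for $u>2$. Also $0\leq y\leq\epsilon$. Testing the equation for $u$ with the Lipschitz function $H'(u)\psi$, we obtain
\begin{equation}\label{yprime}
\begin{aligned}
y'&=2\int_\Om\big(\nabla v\cdot\nabla w-|\nabla w|^2\big)\psi\,dx+F\\
&\leq-\int_\Om|\nabla w|^2\psi\,dx+\int_E|\nabla v|^2\psi\,dx+F,
\end{aligned}
\end{equation}
where $F(t)=\int_\Om H'(u)\,J\cdot\nabla\psi\,dx$.

To estimate the drift term, let $f$ be as in Definition \ref{admissible}. Write $f=f_1+f_2$, where $f_1=(u-1)_+$ on $Q_R$ and $f_1=0$ elsewhere. Then $0\leq f_1,f_2\leq f$, and $\norm{f_1(s)}_{L^1}\leq\epsilon$ for all $s$. By Lemma \ref{potential}(ii),
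$$\norm{\K f_1(t)}^2_{L^2}\leq CM\epsilon.$$
Since $f_2\leq1$ on $Q_R$, Lemma \ref{potential}(iii) with $\ell=\sqrt M\leq R/4$ gives $|\K f_2|\leq C\sqrt M$ on $Q_{R/2}$. Finally, $|\nabla v-\K f|\leq M/R\leq1$ there. In view of \eqref{Esmall}, these three bounds imply
$$\int_E|\nabla v|^2\psi\,dx\leq CM\epsilon.$$
On $E$ we have $w^2\leq u$, so that $D\leq2\int|\nabla w|^2\psi\,dx+C\epsilon$. Hence \eqref{yprime} becomes
\begin{equation}\label{yD}
y'+\tfrac12D\leq CM\epsilon+|F|.
\end{equation}

Next we bound $y$ by $D$. Let $k=\frac1n|\log\epsilon|$. Where $w>k$ we have $H(u)\leq u\leq k^{-2}uw^2$. Where $0<w\leq k$ we have $H(u)\leq e^kw^2$ by Taylor's formula. Therefore \eqref{Hardy} and \eqref{Esmall} give
$$y\leq\int_\Om\big(k^{-2}u+e^k\mathbf 1_E\big)(w\phi^n)^2\,dx\leq C\big(Mk^{-2}+e^k\epsilon^{2/n}\big)D\leq CMk^{-2}D,$$
because $e^k\epsilon^{2/n}=e^{-k}\leq k^{-2}$. Inserting this in \eqref{yD}, we arrive at
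$$y'+\kappa y\leq CM\epsilon+|F|,\qquad\kappa=\frac{c\log^2\epsilon}{M}.$$

Let $-(R/32)^2<t\leq0$. Then $[t-1,t]\subset(-R^2/4,0]$, since $R\geq4$. We integrate over this interval and apply Lemma \ref{flux}, in which $S\leq2\epsilon\leq1$ by \eqref{Esmall}. Using $e^{-\kappa}\leq1/\kappa$, we find
$$y(t)\leq e^{-\kappa}\epsilon+\frac{CM\epsilon}{\kappa}+CM^2R^{-1/2}\leq CM^2\Big[\frac{\epsilon}{\log^2\epsilon}+R^{-1/2}\Big].$$
Since $H'\geq1/2$ on $[4,\infty)$, we have $(u-32^2)_+\leq2H(u)$. As $\psi=1$ on $\Om_{R/32}$, the lemma follows.
\end{proof}

\section{An $\epsilon$-regularity criterion}

All three of our theorems follow from the criterion below. It requires smallness of the mass in one ball at one time, while the weak critical norm may be arbitrarily large.

\begin{proposition}\label{epsreg}
There is a constant $C_0$ with the following property. Let $Q_R(z_0)$ be $M$-admissible and let $\theta=e^{-C_0M}$. If
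\begin{equation}\label{smallmass}
\int_{\Om_R(x_0)}u(x,s)\,dx\leq\theta^nR^{n-2}\qquad\text{for some }s\in[t_0-\theta^2R^2,t_0],
\end{equation}
then $u(z_0)\leq\theta^{-3}R^{-2}$.
\end{proposition}

We prove this at the end of the section. We first treat the case in which $A$ is small.

\begin{lemma}\label{Areg}
There is a constant $C_1$ with the following property. Let $Q_{2R}(z_0)$ be $M$-admissible, and let $\epsilon=e^{-C_1M}$ and $r=\epsilon^3R$. If $A(z_0,2R,r)\leq\epsilon$, then $u(z_0)\leq CMr^{-2}$.
\end{lemma}

\begin{proof}
The other constants in this proof do not depend on $C_1$. For every $z\in\overline{Q_r(z_0)}$ we have $Q_R(z)\subset Q_{2R}(z_0)$, and hence $A(z,R,r)\leq\epsilon$. If $C_1$ is large, then for all $M\geq1$ we have $\epsilon\leq1/2$, $\epsilon^3\leq1/(4M)$ and
$$CM^2\Big[\frac{\epsilon}{C_1^2M^2}+\epsilon^{3/2}\Big]\leq\epsilon,$$
where $C$ is the constant of Lemma \ref{logenergy}. Put $R_j=32^{-j}R$ and $r_j=32^{-j}r$. That lemma gives, by induction,
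\begin{equation}\label{allscales}
A(z,R_j,r_j)\leq\epsilon\qquad\text{for all }j\geq0\text{ and }z\in\overline{Q_r(z_0)}.
\end{equation}

We convert \eqref{allscales} into a pointwise bound by the usual point selection argument. On the compact set $\overline{Q_r(z_0)}$, where $u$ is smooth, define
$$d(x,t)=r-\max\{|x-x_0|,\sqrt{t_0-t}\}.$$
Let $d^2u$ attain its maximum $P$ at $z_1=(x_1,t_1)$, and write $U=u(z_1)$, $d_1=d(z_1)$. Since $r^2u(z_0)\leq P$, it suffices to show that $P\leq CM$. We may assume that $P\geq16M$.

On $Q_{d_1/2}(z_1)$ we have $d\geq d_1/2$, and so $u\leq4U$. Set
$$\ell=(M/U)^{1/2}\leq d_1/4,\qquad\varrho=(MU)^{-1/2}\leq\ell.$$
By Definition \ref{admissible} and Lemma \ref{potential}(iii),
$$|\nabla v|\leq C(U\ell+M/\ell)\leq C/\varrho\qquad\text{on }Q_\ell(z_1).$$
Let $\phi$ be the cut-off function \eqref{cutoff} for $\Om_\varrho(x_1)$. Then $\partial_\nu(u\phi)=0$ and
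$$(\partial_t-\Delta)(u\phi)=-{\rm div}\,(u\phi\nabla v+2u\nabla\phi)+u\nabla v\cdot\nabla\phi+u\Delta\phi.$$
For $t_1-\varrho^2<t\leq t_1$, the field under the divergence is tangent to $\partial\Om$ and bounded by $CU/\varrho$. The last two terms are bounded by $CU/\varrho^2$. For $0<a<1$ we apply Duhamel's formula on $[t_1-a^2\varrho^2,t_1]$. By \eqref{kernel} and \eqref{divF},
$$U\leq C(a\varrho)^{-n}\int_{\Om_\varrho(x_1)}u(x,t_1-a^2\varrho^2)\,dx+CaU.$$
Fixing $a$ small, we obtain a time $t_2\in(t_1-\varrho^2,t_1)$ such that
\begin{equation}\label{Umass}
U\leq C_2\,\varrho^{-n}\int_{\Om_\varrho(x_1)}u(x,t_2)\,dx.
\end{equation}

Let $C_3=\max\{1,2C_2|B_1|\}$, and suppose that $P\geq C_3$. Then $r^2U\geq C_3$, so there is $j\geq0$ with $C_3\leq r_j^2U<32^2C_3$. In particular $\varrho\leq r_j\leq R_j$. From \eqref{Umass} and \eqref{allscales} with $z=z_1$ we get
$$U\leq C_2|B_1|\,r_j^{-2}+C_2\,\varrho^{-n}\epsilon\,r_j^{n-2}\leq\tfrac12U+CM^{n/2}e^{-C_1M}\,U.$$
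If $C_1$ is large, this is impossible for every $M\geq1$. Thus $P\leq\max\{16M,C_3\}$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{epsreg}}]
Let $\rho=\theta R$. If $C_0$ is large, then $\theta\leq c_0M^{-4}$. Corollary \ref{mass} and \eqref{smallmass} show that, for all $t\in[t_0-\rho^2,t_0]$,
$$\int_{\Om_\rho(x_0)}u(x,t)\,dx\leq2\theta^2\rho^{n-2}+CM^2\theta^{1/2}\rho^{n-2}\leq CM^2\theta^{1/2}\rho^{n-2}.$$
Let $\epsilon=e^{-C_1M}$ and $r=\epsilon^3\rho/2$. If $C_0$ is large in terms of $C_1$, it follows that
$$A(z_0,\rho,r)\leq CM^2\theta^{1/2}\epsilon^{-3(n-2)}\leq\epsilon.$$
Lemma \ref{Areg}, applied in $Q_\rho(z_0)$, now gives
$$u(z_0)\leq CM\epsilon^{-6}\theta^{-2}R^{-2}\leq\theta^{-3}R^{-2},$$
after a last increase of $C_0$. All these choices are independent of $M\geq1$.
\end{proof}

\section{Proof of Theorems \ref{local} and \ref{endpoint}}

We need two elementary lemmas. The first one supplies admissible cylinders. Put $t_*=\frac12\min\{1,T\}$.

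\begin{lemma}\label{supply}
Let $x_*\in\overline\Om$ and $0<\delta\leq\infty$. There is $R_*\in(0,\delta)$, depending only on $n,\Om,\tau,\gamma,\delta$ and the initial data, with the following property. If $t_*\leq t_0<T$, $M\geq1$ and
$$\sup_{0<t\leq t_0}\norm{u(t)}_{L^{n/2,\infty}(\Om_\delta(x_*))}\leq M,$$
then $Q_R(x_0,t_0)$ is $M$-admissible for all $x_0\in\Om_{\delta/2}(x_*)$ and $0<R\leq R_*$.
\end{lemma}

\begin{proof}
Let $f=u$ on $\Om_\delta(x_*)\times(0,t_0]$ and $f=0$ elsewhere. Suppose that $R\leq\min\{r_0,\delta/4,\sqrt{t_*/2}\}$. If $(x,t)\in Q_R(x_0,t_0)$, then $t\geq t_*/2$, and $x$ has distance at least $\delta/4$ from $\Om\setminus B_\delta(x_*)$. By \eqref{Duh-v}, \eqref{kernel} and conservation of mass,
$$|\nabla v-\K f|(x,t)\leq Ct_*^{-1/2}\norm{v_0}_{L^\infty}+C\delta^{1-n}\norm{u_0}_{L^1}.$$
The last term is absent when $\delta=\infty$. The right-hand side is at most $1/R$ if $R_*$ is small enough.
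\end{proof}

The second lemma is the only place where $q<\infty$ is used.

\begin{lemma}\label{count}
Let $1\leq q<\infty$, $\eta>0$ and $0<R_1\leq R_2$. Suppose that $g\geq0$ and $\int_{\Om_R(x_0)}g\,dx\geq\eta R^{n-2}$ for all $R\in[R_1,R_2]$. Then
$$\eta\,\big(\log(R_2/R_1)\big)^{1/q}\leq C\norm{g}_{L^{n/2,q}(\Om_{R_2}(x_0))}.$$
\end{lemma}

\begin{proof}
Let $g^*$ be the rearrangement of $g$ restricted to $\Om_{R_2}(x_0)$. The hypothesis gives $s^{2/n-1}\int_0^sg^*\geq c\eta$ for $|B_{R_1}|\leq s\leq|B_{R_2}|$. It remains to apply Hardy's inequality
\begin{equation*}
\int_0^\infty\Big(s^{\frac2n-1}\int_0^sg^*\Big)^q\,\frac{ds}s\leq\Big(\frac n{n-2}\Big)^q\int_0^\infty\big(s^{\frac2n}g^*(s)\big)^q\,\frac{ds}s.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{endpoint}}]
Let $R_*$ be as in Lemma \ref{supply}, and let $\theta=e^{-C_0M}$. Fix $t\in(0,T)$ and $R$ with $2\theta^{-1}\sqrt{T-t}\leq R\leq R_*$. Choose $z_j=(x_j,t_j)\to(x_*,T)$ with $u(z_j)\to\infty$. For large $j$ the cylinder $Q_{R/2}(z_j)$ is $M$-admissible, and
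$$t\in[t_j-\theta^2R^2/4,t_j],\qquad|x_j-x_*|<R/2,\qquad u(z_j)>\theta^{-3}(R/2)^{-2}.$$
By Proposition \ref{epsreg}, condition \eqref{smallmass} must fail for this cylinder at the time $s=t$. Hence
$$\int_{\Om_R(x_*)}u(x,t)\,dx\geq\int_{\Om_{R/2}(x_j)}u(x,t)\,dx>\eta R^{n-2},\qquad\eta:=2^{2-n}\theta^n.$$
This proves \eqref{trace}. Lemma \ref{count} with $R_1=2\theta^{-1}\sqrt{T-t}$ and $R_2=R_*$ then gives \eqref{lograte}.

Suppose now that $\delta=\infty$ and that there are $N$ distinct blow-up points. Take $R$ so small that the balls of radius $R$ about them are disjoint, and then take $t$ close to $T$. The last lower bound and \eqref{weakE}, applied to the union of these balls, give
$$N\eta R^{n-2}\leq CM(NR^n)^{1-2/n}.$$
Thus $N\leq(CM/\eta)^{n/2}$, which is at most $e^{CM}$ with a larger $C$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{local}}]
Since $u$ is continuous, Fatou's lemma shows that the assumed bound in $L^{n/2,q}$ holds for every $t\in(0,T)$. It implies \eqref{weakbound} for some $M\geq1$. If $x_*$ were a blow-up point, then \eqref{lograte} would contradict the hypothesis.
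\end{proof}

\section{Proof of Theorem \ref{global}}

In this section $K$ denotes constants that may also depend on $q$ and on the initial data. The function $u$ is bounded on $\Om\times(0,t_*]$, so it is enough to prove \eqref{expexp} at a time $t_0\in[t_*,T)$.

By the embedding $L^{n/2,q}\subset L^{n/2,\infty}$, Lemma \ref{supply} applies with $\delta=\infty$ and $M=KM_q(t_0)$. Thus $Q_R(x_0,t_0)$ is $M$-admissible for all $x_0\in\overline\Om$ and $R\leq R_*$, where $R_*$ is independent of $x_0$, $t_0$ and $M$. Fix $x_0$, and set
$$\theta=e^{-C_0M},\qquad R_1=2\theta^{-3/2}u(x_0,t_0)^{-1/2}.$$
If $R_1\leq R\leq R_*$, then $u(x_0,t_0)>\theta^{-3}R^{-2}$. Proposition \ref{epsreg} with $s=t_0$ therefore gives
$$\int_{\Om_R(x_0)}u(x,t_0)\,dx>\theta^nR^{n-2}.$$
By Lemma \ref{count},
$$\log(R_*/R_1)\leq\big(C\theta^{-n}M_q(t_0)\big)^q,$$
and this is trivially true also when $R_1>R_*$. It follows that
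$$u(x_0,t_0)=4\theta^{-3}R_1^{-2}\leq4\theta^{-3}R_*^{-2}\exp\Big(2\big(C\theta^{-n}M_q(t_0)\big)^q\Big).$$
This proves \eqref{expexp}. If $M_q$ is bounded on $(0,T)$, then so is $u$, and hence $T=\infty$.

Finally, let $T<\infty$ and put $U(t)=1+\sup_{0<s\leq t}\norm{u(s)}_{L^\infty}$. This function is continuous and nondecreasing on $[t_*,T)$, and it tends to infinity. In \eqref{Duh-v} we use the $L^\infty$ norm of $u$ for $\sigma\leq1$ and its $L^1$ norm for $\sigma\geq1$. By \eqref{kernel},
$$\norm{\nabla v(t)}_{L^\infty}\leq KU(t),\qquad t_*\leq t<T.$$
Then \eqref{Duh-u} and \eqref{divF} give
$$U(t')\leq U(t)+K\sqrt{t'-t}\;U(t')^2,\qquad t_*\leq t<t'<T.$$
Choosing $t'$ with $U(t')=2U(t)$, we obtain $U(t)\geq K^{-1}(T-t)^{-1/2}$. Together with \eqref{expexp} and the monotonicity of $M_q$, this shows that
$$M_q(t)\geq K^{-1}\log|\log(T-t)|$$
for all $t$ close to $T$. For each such $t$ there is thus $s\leq t$ with
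$$\norm{u(s)}_{L^{n/2,q}(\Om)}\geq(2K)^{-1}\log|\log(T-t)|.$$
Since $M_q$ is finite on $(0,T)$, these times $s$ tend to $T$ as $t\uparrow T$. As $T-s\geq T-t$, we may replace $t$ by $s$ on the right, and \eqref{loglog} follows. \qed

\end{document}
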